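\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\N}{\mathbb N}\newcommand{\BB}{\mathbb B}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Sinf}{\Sigma_\infty}
\newcommand{\Sfin}{\Sigma_0}

\title{A short proof of Cobham's theorem\\ for expansive bases in number fields}
\author{Claude}
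\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{quote}\small
\noindent\textbf{Abstract.} Let $R$ be the ring of integers of a number field $K\ne\Q$, and let $\alpha,\beta\in R$ be expansive, with $\Q(\alpha^r,\beta^s)=K$ and $\alpha^rR\ne\beta^sR$ for all $r,s\ge1$. Chiera and Safer showed that the functions on $R$ which are automatic in both bases are exactly the eventually periodic ones. We give a short, self-contained proof. A change of origin reduces the problem to a function on $R[1/(\alpha\beta)]$ invariant under multiplication by the bases. One compactness argument, which is the same at the archimedean places and at the primes dividing $\alpha\beta$, gives small local periods in every direction, and these are then glued together. Substitution dynamics, $p$-adic analytic functions and unit equations are not needed. The proof applies to any finite number of bases, which answers a question of Chiera and Safer.
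\end{quote}

\section{Introduction}\label{sec:intro}

Write $\N=\{0,1,2,\ldots\}$. A sequence with values in a finite alphabet is \emph{$k$-automatic} when its $n$-th term is the output of a finite automaton fed with the digits of $n$ in base $k$. Cobham determined the sequences which have this property in two unrelated bases.

\begin{theorem*}[Cobham, 1969 \cite{Cobham}]
Suppose that the integers $k,l\ge2$ have no common positive power. The sequences which are both $k$- and $l$-automatic are exactly those which are periodic from some term onwards.
\end{theorem*}

This paper concerns the analogous statement for bases which are algebraic integers.

\subsection{Earlier work in number fields}
Hansel and Safer \cite{HS} conjectured an analogue for the Gaussian bases $-p+i$. Bustos-Gajardo, Fokkink and Yassawi \cite{BFY} proved it by adapting Krebs's short proof of Cobham's theorem \cite{Krebs}. This approach has been extended to similarities of a lattice by Burnett \cite{Burnett} and by Chiera and Safer \cite{CS2}. In a number field, it requires quotients $\alpha^r/\beta^s$ of powers of the bases which are close to $1$ at all archimedean places simultaneously. In general there are no such quotients.

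The general case was settled by Chiera and Safer \cite{CS}, and theirs is the only proof of it that we know. They first show that one period at infinity forces eventual periodicity. When the bases have different prime divisors, they go on to use recognisability of substitutions, odometer factors, $p$-adic logarithms and the inverse function theorem, Dirichlet's unit theorem, and the theorem of Evertse, Schlickewei and Schmidt on unit equations \cite{ESS}. Bases with the same prime divisors need a further argument. We replace all of this by one compactness argument and two short gluing steps.

\subsection{The main theorem}
Let $R$ be the ring of integers of a number field $K$ of degree $d$, and let $\Omega$ be a finite set. We use the definitions of \cite{CS}. Call $\gamma\in R$ \emph{expansive} when all its complex conjugates have modulus greater than $1$. A finite set $D\subseteq R$ with $0\in D$ is \emph{admissible} for $\gamma$ when each $x\in R$ has an \emph{expansion} $x=\sum_{j<n}w_j\gamma^j$ with all $w_j\in D$. A function $f:R\to\Omega$ is \emph{$\gamma$-automatic} when there are an admissible $D$ and a deterministic finite automaton which, on every input $w_0w_1\cdots w_{n-1}$ over $D$, outputs $f(\sum_jw_j\gamma^j)$. It is \emph{eventually periodic} when a change of finitely many values makes it invariant under translation by a subgroup of $R$ of rank $d$.

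\begin{theorem}[Chiera and Safer {\cite[Theorem~8.1]{CS}}]\label{thm:main}
Suppose that $d\ge2$ and that the expansive elements $\alpha,\beta\in R$ satisfy, for all $r,s\ge1$,
\[
 \textup{(H)}\quad\Q(\alpha^r,\beta^s)=K,\qquad\qquad
 \textup{(Ind)}\quad\alpha^rR\ne\beta^sR.
\]
Then the functions $R\to\Omega$ which are both $\alpha$- and $\beta$-automatic are exactly the eventually periodic ones.
\end{theorem}

The conclusion is false whenever (H) or (Ind) fails \cite[\S8.3]{CS}. Versions for orders, lattices and commuting matrices are deduced from the theorem in \cite[\S9]{CS}.

\subsection{Idea of the proof}
Put $\Lambda=R[1/(\alpha\beta)]$ and let $U$ be the multiplicative group generated by the bases.

\emph{Homogeneous functions.} A counterexample has an affine symmetry on some residue class where it is not eventually periodic. Moving the fixed point of this symmetry to the origin gives a counterexample $F:\Lambda\to\Omega$ which is invariant under $U$. Automaticity now says that the table $F(x+y)$ has finitely many distinct rows when $x$ is bounded at the archimedean places and $y$ is bounded at the primes dividing $\alpha\beta$. It then has finitely many distinct columns too. So the two sets of places are interchangeable.

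\emph{Local periods.} By (Ind), some $\gamma\in U$ contracts at no place of one of these sets, say $T$, and expands at some place of the other, $T'$. We measure distances at $T$. Suppose that the pattern of $F$ on a unit ball occurs again after translation by $v\ne0$. Multiplying by $\gamma^n$, we obtain repetitions with displacement $\gamma^nv$ on balls which are no smaller. As there are few patterns, both copies can be moved back to a bounded region by translations which are bounded at $T'$. The new displacements are bounded at $T$ and unbounded at $T'$. They therefore accumulate, and their differences are small non-zero local periods. By (H), the small local periods span $K$.

\emph{Global periods.} If $T$ is archimedean, the local periods fit together because $\R^d\setminus\{0\}$ is connected. If not, a B\'ezout identity takes the place of connectedness.

\emph{What is assumed and what is borrowed.} We assume only basic algebraic number theory: the Minkowski embedding, factorisation of ideals, the Chinese remainder theorem and compactness of closed balls in local fields \cite[Chs.~I--II]{Neukirch}. Everything else is proved, but several ideas come from earlier work.
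\begin{itemize}[nosep]
\item Section~\ref{sec:kernels} is known material. It consists of Eilenberg's kernel criterion \cite{Eilenberg}, in a form close to \cite[Lemma~1]{CS2}, and variants of facts in \cite[\S2 and \S3.3]{CS}.
\item From \cite{CS} we also take cyclic kernels and recentring (\S6.2, \S7.5), the use of (H) on a rational span of periods (\S4.6), and the element $a$ of Lemma~\ref{lem:side}, with the remark that it has no conjugate of modulus $1$ (\S7.1).
\item A reduction to sets invariant under powers of both bases was used for automata over the real numbers by Boigelot, Brusten and Bruy\`ere \cite{BB,BBB}.
\item Finding local periods and then merging them is the plan of Krebs's proof \cite{Krebs}. The link between nearby copies of a pattern and periods is familiar from self-similar tilings \cite{Solomyak}.
\item The B\'ezout step in \S\ref{ssec:finite} follows a lemma of de Shalit \cite[\S1.1]{deShalit}. It replaces the argument of \cite[\S7.7]{CS}.
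\end{itemize}
The new part is Section~\ref{sec:local}, together with the observation that the whole theorem reduces to the homogeneous case.

\begin{example}
Consider the two pairs in $\Z[\sqrt2]$ which serve as examples in \cite{CS}. For $(7,3+\sqrt2)$, the element $\gamma=(3+\sqrt2)^5/7$ exceeds $1$ at both real places and is not integral, so $T$ is archimedean. For $(14,14u)$ with $u=8+5\sqrt2$, the integer $u$ has the conjugate $0.92\ldots$, so we take $\gamma=1/u$, and $T$ consists of the primes dividing $14$.
\end{example}

\medskip\noindent\emph{Organisation of the paper.} Section~\ref{sec:kernels} expresses automaticity through kernels, and Section~\ref{sec:reduction} passes to homogeneous functions. Local periods are constructed in Section~\ref{sec:local} and glued in Section~\ref{sec:global}. The theorem follows in Section~\ref{sec:main}. Section~\ref{sec:further} applies the same proof to several bases and to degree one.

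\section{Automata and kernels}\label{sec:kernels}

From now on, $d\ge1$ is arbitrary unless stated otherwise. In this section, $\gamma$ and $\delta$ denote expansive elements of $R$. Their field norms exceed $1$ in absolute value, so they are not units.

\subsection{Lattices and kernels}
Put $\norm x_\infty=\max_\sigma|\sigma x|$, where $\sigma$ runs through the embeddings $K\to\C$. Without further qualification, \emph{bounded} refers to this norm. A \emph{lattice} is a subgroup of $K$ generated by a $\Q$-basis of $K$. Such a basis is also an $\R$-basis of $K\otimes_\Q\R\simeq\R^d$. Since $R$ is a lattice, its bounded subsets are finite, and we can fix a bounded set $B_0\subseteq K$ with $K=B_0+R$. Any lattice contains $mR$ for some integer $m\ge1$ and is covered by finitely many cosets of $R$.

\begin{definition}
Let $g:K\to\Omega$. The \emph{$\gamma$-kernel} of $g$ at $(n,x)\in\N\times K$, on a lattice $M$, is the function
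\[
 M\to\Omega,\qquad y\mapsto g(\gamma^n(x+y)).
\]
We call $g$ \emph{$\gamma$-finite} if, for each lattice $M$ and each bounded $B\subseteq K$, the pairs $(n,x)\in\N\times B$ give only finitely many kernels on $M$.
\end{definition}

It is enough to check this for $M=R$. Indeed, $M$ is covered by finitely many cosets $s+R$, and on such a coset the kernel at $(n,x)$ is determined by the kernel on $R$ at $(n,x+s)$.

We regard a function $f:R\to\Omega$ as a function on $K$ by giving it a new value $\bot$ outside $R$, and we add $\bot$ to the alphabet. If $\gamma^nx\notin R$, its kernel on $R$ at $(n,x)$ is the constant $\bot$. We may thus ignore such pairs when counting kernels.

\begin{lemma}[Kernel criterion]\label{lem:kernel}
A function $f:R\to\Omega$ is $\gamma$-automatic exactly when it is $\gamma$-finite.
\end{lemma}
\begin{proof}
For a fixed finite digit set, the quotients $c/\gamma^n$, where $c=\sum_{j<n}w_j\gamma^j$ is the value of a word of length $n$, form a bounded set.

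Let $f$ be automatic, let $B$ be bounded, and let $x\in B$ with $\gamma^nx\in R$. Take an expansion of $\gamma^nx$, padded with zeros, and let $c$ be the value of its first $n$ digits. Then $w=x-c/\gamma^n$ lies in $R$ and in a fixed bounded set, so it has finitely many possible values. For $y\in R$, the automaton outputs $f(\gamma^n(x+y))$ on reading these $n$ digits followed by an expansion of $w+y$. The kernel therefore depends only on $w$ and on the state reached after the $n$ digits.

Now let $f$ be $\gamma$-finite. Choose a set $E$ of representatives of $R/\gamma R$. The map $z\mapsto(z-e)/\gamma$ of $R$, where $e\in E$ represents $z$, strictly decreases $\norm z_\infty$ outside some ball about $0$. So $E$ and the points of $R$ in this ball together form an admissible set $D$. As states we use the functions $y\mapsto f(c+\gamma^ny)$ on $R$, where $c$ is the value of a word of length $n$ over $D$. They are the kernels at $(n,c/\gamma^n)$, hence finite in number. Start at $f$, let the digit $e$ lead from $h$ to $y\mapsto h(e+\gamma y)$, and let $h$ have output $h(0)$. This automaton computes $f$.
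\end{proof}

\subsection{Affine maps and products of bases}

\begin{lemma}[Stability]\label{lem:stable}
Let $g:K\to\Omega$ be $\gamma$-finite.
\textup{(i)} For $q\in K$ and $\eta\in K^\times$, the function $x\mapsto g(q+\eta x)$ is $\gamma$-finite.
\textup{(ii)} If $g$ is also $\delta$-finite, it is $\gamma\delta$-finite.
\end{lemma}
\begin{proof}
Let $n$ range over $\N$ and $x$ over a bounded set.

(i) We have $q+\eta\gamma^n(x+y)=\gamma^n((\gamma^{-n}q+\eta x)+\eta y)$. Here $\gamma^{-n}q+\eta x$ stays bounded, and $\eta y$ ranges over a lattice when $y$ does.

(ii) Write $\delta^nx=x'+w$ with $x'\in B_0$ and $w\in R$. The $\gamma$-kernel on $R$ at $(n,x')$ equals the one at some pair $(k,x'')$ taken from a fixed finite subset of $\N\times B_0$. Hence, for $y\in R$,
\[
 g(\gamma^n\delta^n(x+y))=g(\gamma^n(x'+w+\delta^ny))=g(\gamma^k(x''+w+\delta^ny))=g(\delta^n(\tilde x+\gamma^ky)),
\]
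where $\tilde x=\gamma^k(x+\delta^{-n}(x''-x'))$ stays bounded. This function of $y$ is determined by $k$ and by the $\delta$-kernel on $R$ at $(n,\tilde x)$, and both have finitely many possible values.
\end{proof}

\subsection{Eventual periodicity}\label{ssec:ep}
We say that a function $g$ is \emph{eventually periodic on} a subset $A\subseteq K$ of its domain if there are an integer $m\ge1$, called a \emph{modulus}, and a finite set $E$ such that
\begin{equation}\label{eq:ep}
 g(x)=g(x')\qquad\text{whenever }x,x'\in A\setminus E\text{ and }x-x'\in mR.
\end{equation}
For $A=R$, this is the notion defined in the Introduction.

\begin{proposition}[The easy implication]\label{prop:converse}
If $f:R\to\Omega$ is eventually periodic, it is $\gamma$-automatic.
\end{proposition}
\begin{proof}
Take $m$ and $E$ as in \eqref{eq:ep}, and let $B$ be bounded. The set $E'=R\cap\bigcup_{n\in\N}(\gamma^{-n}E-B)$ is bounded, hence finite. Each kernel on $R$ at a pair in $\N\times B$ satisfies \eqref{eq:ep} with modulus $m$ and exceptional set $E'$. Only finitely many functions on $R$ do so, and Lemma~\ref{lem:kernel} applies.
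\end{proof}

\section{Reduction to homogeneous functions}\label{sec:reduction}

Let $\alpha,\beta\in R$ be expansive, and put
\[
 \lambda=\alpha\beta,\qquad \Lambda=R[1/\lambda],\qquad U=\{\alpha^i\beta^j:i,j\in\Z\}\subseteq\Lambda^\times.
\]

\begin{definition}[Homogeneous function]\label{def:hom}
A function $F:\Lambda\to\Omega$ is \emph{homogeneous} for $(\alpha,\beta)$ if:
\begin{enumerate}[label=\textup{(F\arabic*)},nosep]
\item $F(ux)=F(x)$ for all $u\in U$ and $x\in\Lambda$;
\item for each bounded $B\subseteq\Lambda$ and each $k\in\N$, the table $F(x+y)$, with rows indexed by $x\in B$ and columns by $y\in\lambda^{-k}R$, has finitely many distinct rows.
\end{enumerate}
\end{definition}

A table with $N$ distinct rows has at most $|\Omega|^N$ distinct columns, so (F2) also holds for columns. Note that the pair $(\alpha^r,\beta^r)$ gives the same ring $\Lambda$ for every $r\ge1$.

\begin{proposition}[Reduction]\label{prop:reduction}
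Suppose that $f:R\to\Omega$ is $\alpha$- and $\beta$-automatic and is not eventually periodic. Then, for some $r\ge1$, there is a homogeneous function for $(\alpha^r,\beta^r)$ which is not eventually periodic on $R$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:kernel} and~\ref{lem:stable}, $f$ is $\alpha$-, $\beta$- and $\lambda$-finite.

\emph{1. A centre.} A coset of $\lambda^nR$ is a finite union of cosets of $\lambda^{n+1}R$. If $f$ is eventually periodic on each of these, it is so on their union: use a common multiple of the moduli which lies in $\lambda^{n+1}R$. Hence there are nested cosets $R=A_0\supseteq A_1\supseteq\cdots$, with $A_n=c_n+\lambda^nR$, on none of which $f$ is eventually periodic. We may take $c_n\in\lambda^nB_0$. Two of the $\lambda$-kernels on $R$ at $(n,c_n/\lambda^n)$ coincide, so there are $n\in\N$ and $p\ge1$ with
\[
 f(c_n+\lambda^ny)=f(c_{n+p}+\lambda^{n+p}y)\qquad(y\in R).
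\]
Thus $\varphi(z)=c_{n+p}+\lambda^p(z-c_n)$ maps $A_n$ into itself, and $f\circ\varphi=f$ on $A_n$. Let $q\in K$ be its fixed point, so that $\varphi(z)=q+\lambda^p(z-q)$.

\emph{2. Invariance about the centre.} Choose an integer $N\ge1$ with $Nq\in R$, and put $g(x)=f(q+x/N)$ for $x\in K$. By Lemma~\ref{lem:stable}, $g$ is $\alpha$-, $\beta$- and $\lambda$-finite. The functions $y\mapsto g(\alpha^jy)$ on $R$, for $j\in\N$, are finite in number and each determines the next. They therefore repeat periodically from some $j$ onwards, and the same holds for $\beta$. For a suitable $r\ge1$ we obtain
\[
 g(\alpha^{2r}y)=g(\alpha^ry),\qquad g(\beta^{2r}y)=g(\beta^ry)\qquad(y\in R).
\]
In particular, $g(\alpha^rx)=g(\beta^rx)=g(x)$ for $x\in\lambda^rR$. For $x\in\Lambda$ we can thus define
\[
 F(x)=g(\lambda^{rj}x)\qquad\text{for any }j\in\N\text{ with }\lambda^{rj}x\in\lambda^rR.
\]
This function is invariant under $\alpha^r$ and $\beta^r$. Given $x$ and $k$, a single $j$ serves for all points of $x+\lambda^{-k}R$. So the row indexed by $x$ in (F2) is the $\lambda$-kernel of $g$ at $(rj,x)$ on $\lambda^{-k}R$. Hence $F$ is homogeneous for $(\alpha^r,\beta^r)$.

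\emph{3. Recovering $f$.} For $z\in A_n$ we have $N(z-q)\in R$ and
\[
 f(z)=f(\varphi^r(z))=g(\lambda^{rp}N(z-q))=F(N(z-q)).
\]
If $F$ were eventually periodic on $R$, then $f$ would be so on $A_n$, which is not the case.
\end{proof}

\section{Local periods}\label{sec:local}

In this section and the next, the expansive bases $\alpha,\beta$ satisfy (H) and (Ind), and $F:\Lambda\to\Omega$ is homogeneous for them.

\subsection{The two sets of places}\label{ssec:places}
Let $\Sinf$ be the set of archimedean places of $K$, and let $\Sfin$ be the set of prime ideals containing $\lambda$. We write $v_P$ for the valuation at a prime ideal $P$. If $T$ is one of the sets $\Sinf,\Sfin$, we denote the other by $T'$ and put
\[
 K_T=\prod_{\nu\in T}K_\nu,\qquad \norm x_T=\max_{\nu\in T}|x_\nu|_\nu.
\]
Here $K_\nu$ is the completion of $K$ at $\nu$, with the usual modulus if $\nu$ is archimedean, and $K$ is embedded diagonally. Closed balls in $K_T$ are compact. A set is \emph{$T$-bounded} if $\norm\cdot_T$ is bounded on it. The following two facts hold for either choice of $T$.
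\begin{enumerate}[label=\textup{(S\arabic*)}]
\item If $X\subseteq\Lambda$ is $T$-bounded and $Y\subseteq\Lambda$ is $T'$-bounded, the functions $z\mapsto F(w+z)$ on $X$, for $w\in Y$, are finite in number.
\item There are a $T'$-bounded set $Y\subseteq\Lambda$ and a constant $c$ such that every point of $K_T$ is within distance $c$ of a point of $Y$.
\end{enumerate}
Indeed, $R=\{x\in\Lambda:\norm x_{\Sfin}\le1\}$, and the $\Sfin$-bounded subsets of $\Lambda$ are those contained in some $\lambda^{-k}R$. So (S1) is (F2), for rows if $T=\Sfin$ and for columns if $T=\Sinf$. In (S2), take $Y=R$ if $T=\Sinf$. If $T=\Sfin$, take $Y=\Lambda\cap B_0$: then $Y+R=\Lambda$, which is dense in $K_T$ by the Chinese remainder theorem.

\begin{lemma}[Choice of places]\label{lem:side}
There are $T\in\{\Sinf,\Sfin\}$ and $\gamma\in U$ such that $\norm{\gamma^{-1}}_T\le1<\norm\gamma_{T'}$.
\end{lemma}
\begin{proof}
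Among the primes containing $\alpha$, choose $P$ to minimise $v_P(\beta)/v_P(\alpha)$. Write this minimum as $i/j$, with integers $i\ge0$ and $j\ge1$. Then $a=\beta^j/\alpha^i$ lies in $R$, and $v_P(a)=0$. It is not a unit, by (Ind) if $i\ge1$ and because $\beta$ is expansive if $i=0$. Hence no conjugate $\sigma a$ has modulus $1$, since otherwise $\sigma(a^{-1})=\overline{\sigma a}$ would be an algebraic integer.

If $|\sigma a|<1$ for some $\sigma$, take $T=\Sfin$ and $\gamma=a^{-1}$. Otherwise $a$ is expansive, and we take $T=\Sinf$ and $\gamma=a^k/\alpha$. For large $k$ all conjugates of $\gamma$ have modulus at least $1$, while $v_P(\gamma)<0$.
\end{proof}

We fix $T$ and $\gamma$ as in the lemma. We write $\norm\cdot$ for $\norm\cdot_T$ and $\BB(x,\rho)$ for the open ball in $K_T$ with centre $x$ and radius $\rho$. Limits are taken in $K_T$.

\subsection{Recurrence}
For an open set $W\subseteq K_T$, put
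\[
 \Per(W)=\{t\in\Lambda:F(z+t)=F(z)\text{ for all }z\in\Lambda\cap W\}.
\]
The point $z+t$ need not lie in $W$, and $\Per(W)$ need not be a group. By (F1), we have $\Per(uW)=u\,\Per(W)$ for $u\in U$.

\begin{lemma}[Recurrence]\label{lem:rec}
Every sequence $(x_n)$ in $K_T$ has a subsequence along which
\[
 x_n-y_n\to\xi,\qquad y_n\in\Per(\BB(\xi,1)),
\]
for some $\xi\in K_T$ and some $T'$-bounded sequence $(y_n)$.
\end{lemma}
We call $\xi$ a \emph{reduced limit} of $(x_n)$, with \emph{shifts} $y_n$.
\begin{proof}
By (S2), choose $w_n\in Y$ with $\norm{x_n-w_n}\le c$. By (S1) and compactness, we may pass to a subsequence along which $x_n-w_n$ tends to a point $\xi_0$ and, for one fixed $w\in Y$,
\[
 F(w_n+z)=F(w+z)\qquad(z\in\Lambda\cap\BB(0,c+1)).
\]
Then $y_n=w_n-w$ belongs to $\Per(\BB(w,c+1))$. As $\norm{\xi_0}\le c$, this ball contains $\BB(\xi,1)$, where $\xi=w+\xi_0$.
\end{proof}

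\subsection{The space of small periods}
For an open set $W\subseteq K_T$ and a point $x\in K_T$, define
\[
 \Pi(W)=\bigcap_{\varepsilon>0}\operatorname{span}_\Q\{t\in\Per(W):\norm t<\varepsilon\},\qquad
 \Pi(x)=\bigcup_{\rho>0}\Pi(\BB(x,\rho)).
\]
Each formula involves a monotone family of $\Q$-subspaces of $K$, which is constant for small values of the parameter because $K$ has finite dimension. So $\Pi(W)\ne0$ means that $\Per(W)$ contains arbitrarily small non-zero elements, and $\Pi(W)=K$ means that it contains bases of $K$ made of arbitrarily small vectors. Also $\Pi(x)=\Pi(\BB(x,\rho))$ for all small $\rho$. We need three properties:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $\Pi(ux)=u\,\Pi(x)$ for $u\in U$;
\item $\Pi(x)\subseteq\Pi(x')$ for all $x'$ close enough to $x$;
\item $\Pi(x+y)=\Pi(x)$ if $x\in W$ and $y\in\Per(W)$.
\end{enumerate}
Property (a) holds because multiplication by $u$ is a linear homeomorphism preserving $F$. Property (b) holds for $x'\in\BB(x,\rho)$ as soon as $\Pi(x)=\Pi(\BB(x,\rho))$. For (c), if $\BB(x,2\rho)\subseteq W$, then $\Per(\BB(x,\rho))$ and $\Per(\BB(x+y,\rho))$ have the same elements of norm less than $\rho$.

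\begin{lemma}[Passing to a reduced limit]\label{lem:limit}
Let $x\in K_T$, let $u\in U$ satisfy $\norm{u^{-1}}\le1$, and let $\xi$ be a reduced limit of $(u^nx)$. Then $\Pi(\xi)=u^n\,\Pi(x)$ for infinitely many $n$.
\end{lemma}
\begin{proof}
Let $y_n$ be the shifts. Since $u^nx-y_n\to\xi$ and $\norm{u^{-1}}\le1$, we also have $u^{-n}(\xi+y_n)\to x$. For large $n$ in the subsequence, (a)--(c) give
\[
 \Pi(\xi)\subseteq\Pi(u^nx-y_n)=\Pi(u^nx)=u^n\,\Pi(x)
 \subseteq u^n\,\Pi(u^{-n}(\xi+y_n))=\Pi(\xi+y_n)=\Pi(\xi).\qedhere
\]
\end{proof}

\begin{theorem}[Local periodicity]\label{thm:local}
We have $\Pi(x)=K$ for every $x\in K_T\setminus\{0\}$.
\end{theorem}
\begin{proof}
Put $\kappa=1$ if $T=\Sinf$ and $\kappa=-1$ if $T=\Sfin$. Lemma~\ref{lem:limit} applies to each of $u=\alpha^\kappa,\beta^\kappa,\lambda^\kappa,\gamma$. Moreover, $\lambda^\kappa$ has absolute value greater than $1$ at every place of $T$.

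\emph{1. The space $\Pi(x)$ is $0$ or $K$.} Apply Lemma~\ref{lem:limit} with $u=\alpha^\kappa$ and compare two values of $n$. This gives $\alpha^r\,\Pi(x)=\Pi(x)$ for some $r\ge1$. Likewise $\beta^s\,\Pi(x)=\Pi(x)$ for some $s\ge1$. So $\Pi(x)$ is a vector space over the field $\Q[\alpha^r,\beta^s]$, which is $K$ by (H). It remains to show that $\Pi(x)\ne0$.

\emph{2. One repetition.} Let $x'$ be a reduced limit of $(\lambda^{\kappa n}x)$. This sequence tends to infinity, so its shifts are non-zero for large $n$. By Lemma~\ref{lem:limit}, $\Pi(x')$ and $\Pi(x)$ have the same dimension. Replacing $x$ by $x'$, we may assume that $\Per(\BB(x,1))$ contains some $v\ne0$.

\emph{3. Many repetitions near one point.} As $\norm{\gamma^{-1}}\le1$, the set $\gamma^n\BB(x,1)$ contains $\BB(\gamma^nx,1)$. Hence
\[
 \gamma^nv\in\Per(\BB(\gamma^nx,1))\qquad(n\in\N).
\]
Two applications of Lemma~\ref{lem:rec} give a common subsequence along which $(\gamma^nx)$ has a reduced limit $\xi$, with shifts $y_n$, and $(\gamma^n(x+v))$ has a reduced limit $\xi'$, with shifts $y'_n$. Put $t_n=y_n+\gamma^nv-y'_n\in\Lambda$. Then
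\begin{equation}\label{eq:tn}
 t_n\to\xi'-\xi\quad\text{in }K_T,\qquad\text{whereas}\qquad\norm{t_n}_{T'}\to\infty.
\end{equation}
The second assertion holds because the shifts are $T'$-bounded, $v\in K^\times$ and $\norm\gamma_{T'}>1$. For large $n$, every $z\in\Lambda\cap\BB(\xi,\frac12)$ satisfies $z+y_n\in\BB(\gamma^nx,1)$ and $z+t_n\in\BB(\xi',1)$. Therefore
\[
 F(z)=F(z+y_n)=F(z+y_n+\gamma^nv)=F(z+t_n+y'_n)=F(z+t_n),
\]
that is, $t_n\in\Per(\BB(\xi,\frac12))$.

\emph{4. Small periods.} By \eqref{eq:tn}, the differences $t_n-t_k$, with $n$ and $k$ large, include arbitrarily small non-zero elements. If $\norm{t_n-t_k}<\frac14$ and $z\in\Lambda\cap\BB(\xi,\frac14)$, then both $z+t_n-t_k$ and $z$ lie in $\BB(\xi,\frac12)$. Step~3 gives
\[
 F(z+t_n-t_k)=F(z+t_n)=F(z).
\]
Thus $\Pi(\xi)\ne0$, and $\Pi(x)\ne0$ by Lemma~\ref{lem:limit}.
\end{proof}

\section{From local to global periods}\label{sec:global}

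We keep the notation of Section~\ref{sec:local} and treat the two possibilities for $T$ in turn.

\subsection{The archimedean places}\label{ssec:arch}

\begin{proposition}[Gluing by connectedness]\label{prop:arch}
If $T=\Sinf$ and $d\ge2$, then $F$ is eventually periodic on $R$.
\end{proposition}
\begin{proof}
Here $K_T\simeq\R^d$. Call $G:\Lambda\to\Omega$ \emph{densely periodic} if its group of periods contains bases of $K$ made of arbitrarily small vectors. Such a group is dense in $K_T$. Identities on a ball are understood at the points of $\Lambda$ in that ball.

\emph{1. Densely periodic functions which agree on a ball are equal.} Suppose that $G=G'$ on $\BB(x,2\rho)$, and let $t$ be a period of $G$ with $\norm t<\rho$. Then $G'(z+t)=G'(z)$ on $\BB(x,\rho)$. Any point of $\Lambda$ can be moved into this ball by a period of $G'$, so $t$ is a period of $G'$. The common periods of $G$ and $G'$ are therefore dense, and $G=G'$.

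\emph{2. Near each $x\ne0$, the function $F$ agrees with a densely periodic function $G_x$.} By Theorem~\ref{thm:local}, we have $\Pi(W)=K$ for some ball $W=\BB(x,3\rho)$. Choose a basis $t_1,\ldots,t_d$ of $K$ in $\Per(W)$ with $\sum_i\norm{t_i}<\rho$, and let $L$ be the lattice it generates. Every coset of $L$ in $\Lambda$ meets $\BB(x,\rho)$.

Let $z,z'\in\Lambda\cap\BB(x,2\rho)$, with $z'-z=\sum_ik_it_i\in L$. Follow the points $z+\sum_i\lfloor\tau k_i\rfloor t_i$ as $\tau$ goes from $0$ to $1$, changing one coefficient at a time. This gives a path from $z$ to $z'$ with steps $\pm t_i$. It stays within distance $\rho$ of the segment $[z,z']$, hence inside $W$, and so $F(z)=F(z')$. Thus $F$ agrees on $\BB(x,2\rho)$ with an $L$-periodic function $G_x:\Lambda\to\Omega$. If $t\in\Per(W)$ and $\norm t<\rho$, then $G_x(z+t)=G_x(z)$ on $\BB(x,\rho)$, and hence everywhere by $L$-periodicity. So $G_x$ is densely periodic.

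\emph{3. Conclusion.} By Step~1, the map $x\mapsto G_x$ is locally constant on $K_T\setminus\{0\}$. This set is connected since $d\ge2$. So $F$ agrees on $\Lambda\setminus\{0\}$ with a single function $G$. The periods of $G$ include a lattice, and hence $mR$ for some $m\ge1$.
\end{proof}

\subsection{The finite places}\label{ssec:finite}

\begin{proposition}[Gluing by a B\'ezout identity]\label{prop:finite}
If $T=\Sfin$, then $F$ is eventually periodic on $R$.
\end{proposition}
\begin{proof}
\emph{1. A common modulus.} For $x\in K_T\setminus\{0\}$, Theorem~\ref{thm:local} gives a ball $W=\BB(x,\rho)$ with $\Pi(W)=K$. By the ultrametric inequality, translations of norm less than $\rho$ preserve $W$. So $\{t\in\Per(W):\norm t<\rho\}$ is a group. It contains a lattice, and hence $m_xR$ for some integer $m_x\ge1$.

The set $\{x\in K_T:\norm x\le1<\norm{x/\lambda}\}$ is compact, since $\norm{x/\lambda}\le1$ defines an open set. It contains $R\setminus\lambda R$ and does not contain $0$. Covering it by finitely many of the balls $W$, we find $m\ge1$ such that $F(z+t)=F(z)$ for $z\in R\setminus\lambda R$ and $t\in mR$. For each $z\in\Lambda\setminus R$ there is a $k\ge1$ with $\lambda^kz\in R\setminus\lambda R$. Multiplying by $\lambda^k$ and using (F1), we obtain
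\begin{equation}\label{eq:outside}
 F(z+t)=F(z)\qquad(z\in\Lambda\setminus R,\ t\in mR).
\end{equation}

\emph{2. Joining two points.} By (Ind), the vectors $(v_P(\alpha))_P$ and $(v_P(\beta))_P$ are linearly independent. So there are primes $P,Q$ for which the image of $(v_P,v_Q):U\to\Z^2$ has finite index. Choose $\delta\in U$ with $v_P(\delta)>0>v_Q(\delta)$.

Let $x,x'\in R\setminus\{0\}$ be congruent modulo $mR$, and take $n$ so large that $\delta^nx\notin R$ and $\delta^{-n}x'\notin R$. The fractional ideal $\delta^{-n}R+\delta^nR$ has valuation at most $0$ at every prime, so it contains $R$. We can therefore find $t,t'\in mR$ such that
\[
 x+\delta^{-n}t=x'+\delta^nt'.
\]
Call this element $z$. By (F1) and \eqref{eq:outside},
\[
 F(x)=F(\delta^nx)=F(\delta^nx+t)=F(z)=F(\delta^{-n}x'+t')=F(\delta^{-n}x')=F(x').\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

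\begin{proof}[Proof of Theorem~\ref{thm:main}]
One implication is Proposition~\ref{prop:converse}. For the other, suppose that some function is automatic in both bases and is not eventually periodic. Proposition~\ref{prop:reduction} gives a homogeneous function for a pair $(\alpha^r,\beta^r)$ which is not eventually periodic on $R$. This pair again satisfies (H) and (Ind). Depending on the set $T$ given by Lemma~\ref{lem:side}, this contradicts Proposition~\ref{prop:arch} or Proposition~\ref{prop:finite}.
\end{proof}

\emph{Where the hypotheses enter.} Condition (H) was used once, in Step~1 of Theorem~\ref{thm:local}. Condition (Ind) supplied the elements $\gamma$ of Lemma~\ref{lem:side} and $\delta$ of Proposition~\ref{prop:finite}. The assumption $d\ge2$ served only to make $\R^d\setminus\{0\}$ connected.

\section{Further results}\label{sec:further}

\subsection{Several bases}
A family of bases may generate $K$, even after passing to powers, although no two of its members do. Chiera and Safer ask whether their theorem extends to such a family when every pair satisfies (Ind) \cite[Question~10.3]{CS}. They prove this for Weil bases in CM fields \cite[Theorem~E]{CS2}. The answer is positive in general, and one such pair is enough.

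\begin{theorem}[Several bases]
Let $d\ge2$, and let $\alpha_1,\ldots,\alpha_h\in R$ be expansive. Suppose that $\Q(\alpha_1^n,\ldots,\alpha_h^n)=K$ for all $n\ge1$, and that $(\alpha_1,\alpha_2)$ satisfies \textup{(Ind)}. Then the functions $R\to\Omega$ which are automatic in every $\alpha_i$ are exactly the eventually periodic ones.
\end{theorem}
\begin{proof}
Repeat Sections~\ref{sec:reduction}--\ref{sec:main} with $\lambda=\alpha_1\cdots\alpha_h$ and with $U$ generated by all the $\alpha_i$. The individual bases appear at three points. In Proposition~\ref{prop:reduction}, $f$ is $\lambda$-finite by repeated use of Lemma~\ref{lem:stable}\,(ii), and in Step~2 we choose one $r$ for all the bases. In Step~1 of Theorem~\ref{thm:local}, we find that $\Pi(x)$ is stable under a positive power of each $\alpha_i$, hence under $K$. Finally, $\gamma$ and $\delta$ are constructed from $(\alpha_1,\alpha_2)$ as before. The rest of the argument involves only $\lambda$ and $U$.
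\end{proof}

\subsection{Degree one}
For $K=\Q$, condition (H) always holds, and (Ind) says that $|\alpha|$ and $|\beta|$ have no common positive power. Weaken \eqref{eq:ep} by comparing only points $x,x'$ of the same sign. Proposition~\ref{prop:reduction} remains valid, because $z$ and $N(z-q)$ have the same sign for all but finitely many $z\in\Z$. So does Proposition~\ref{prop:arch}, with its last step applied to each half-line. Hence a function on $\Z$ which is automatic in both bases is periodic far enough along each half-line. This is Cobham's theorem on $\Z$, which has not been used anywhere above.

\end{document}
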